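\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{figure}{section}

\newcommand{\defn}{\textbf}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Left}{\mathrm{L}}
\newcommand{\couniv}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Derived functors without chain homotopies]{Non-additive derived functors\\ without chain homotopies}
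\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a pointed category with kernels, binary coproducts and enough projectives, in which kernels of split epimorphisms between projectives are projective. Culot, Renaud and Van der Linden showed that suitable functors $F\colon\C\to\E$ can be derived by means of projective chain resolutions. Their proof rests on a theory of approximate chain homotopies. We give a short proof which uses no notion of homotopy: it consists of one lemma on split epimorphisms and one induction. Several hypotheses turn out to be superfluous. The functor $F$ need not preserve coproducts, and the normal category $\E$ need not be subtractive or have coproducts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The classical argument}
The left derived functors of an additive functor $F$ between abelian categories are given by
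\[
	\Left_n(F)(X)=\Ho_n(F(C(X))),
\]
where $C(X)$ is a projective resolution of $X$. For this to define a functor, two liftings $f$ and $g$ of the same morphism must have the same effect on these homology objects. The usual proof~\cite[Chapter~V]{CE} constructs a chain homotopy, so that $f-g=dh+hd$, and observes that $F$ preserves this equation.

\subsection{Beyond additive categories}
In a homological~\cite{BB} or semi-abelian~\cite{JMT} category, morphisms cannot be added, and derived functors are commonly defined through simplicial resolutions~\cite{BarrBeck,EVdL}. Culot, Renaud and Van der Linden~\cite{CRV} discovered that chain resolutions may still be used, provided that the projective objects satisfy a closure property which they call Condition~(P). Their theorem is applied to internal crossed modules in~\cite{Culot}, and the resulting functors are compared with \v Cech derived functors in~\cite{CulotEveraert}.

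The only earlier proof known to us is the one in~\cite[Sections~7--10]{CRV}. Following Bourn and Z.~Janelidze~\cite{BJ1,BJ2}, it views the difference of two morphisms $X\to Y$ as a morphism $D(X)\to Y$, where $D(X)$ is the kernel of the codiagonal $X+X\to X$. A chain homotopy then becomes a family of morphisms $D^{n+1}(C_n)\to C'_{n+1}$, subject to equations which involve iterates of a natural transformation $D\Rightarrow 1$. Three things have to be checked: that such families exist, that $F$ preserves them, and that homotopic morphisms agree in homology. The first and the third are calculations with nested differences. The second uses preservation of coproducts, and the third uses subtractivity of the codomain of~$F$.

\subsection{One degree at a time}
We avoid assembling a homotopy. Suppose that $f$ and $g$ agree below degree $k$, so that $f-g$ vanishes there. A single lifting produces a chain morphism $v$ which is concentrated in two degrees, is visibly trivial in homology, and agrees with $f-g$ below degree $k+1$. So the pair $(f-g,v)$ poses the same problem as the pair $(f,g)$, one degree higher. Once we have passed degree $n$, there is nothing left to prove about $\Ho_n$.

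The difference $f-g$ comes from~\cite{BJ1,BJ2}, and the idea of using Condition~(P) to keep its domain projective comes from~\cite{CRV}. The lifting is the first step in the classical construction of a homotopy. What is new is the induction, together with the observation that Lemma~\ref{lem:difference} needs no coproducts in the codomain of $F$.

The proof of the Main Theorem consists of Sections~\ref{sec:differences} and~\ref{sec:derived}, and it uses no result from~\cite{CRV}. We do not reprove the results of that article about approximate homotopies themselves, since we have no need for them. Section~\ref{sec:consequences} is a supplement, which recovers the long exact sequence and the simplicial comparison of~\cite{CRV} under weaker assumptions.

\section{Statement of the main result}

\subsection{The theorem}
The terminology is recalled in Subsection~\ref{subsec:context}.

\begin{thm}
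	Let $\C$ be a pointed category with kernels, binary coproducts and enough projectives, satisfying Condition~{\rm (P)}. Let $\E$ be a normal category, let $F\colon\C\to\E$ be a functor which preserves proper morphisms and kernels of codiagonals, and let $n\in\ZZ$.
	\begin{enumerate}
		\item If $f$, $g\colon P\to Q$ are liftings of the same morphism to projective resolutions, then $\Ho_n(F(f))=\Ho_n(F(g))$.
		\item For any choice of projective resolutions $C(X)$, setting
		      \[
			      \Left_n(F)(X)=\Ho_n(F(C(X)))
		      \]
		      yields a functor $\Left_n(F)\colon\C\to\E$. Up to a canonical natural isomorphism, this functor does not depend on the choice.
	\end{enumerate}
\end{thm}

This contains both forms of the theorem in~\cite{CRV}, in each of which $\C$ is moreover regular and $F$ preserves proper morphisms.
\begin{itemize}
	\item In~\cite[Section~2.1]{CRV}, $\E$ is homological with binary coproducts, and $F$ is protoadditive and preserves binary coproducts. Homological categories are normal. A \defn{protoadditive} functor~\cite{EG} is one that preserves kernels of split epimorphisms, and codiagonals are split epimorphisms.
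	\item In~\cite[Section~10]{CRV}, $\E$ is normal and subtractive, and $F$ is a subtractive functor. By definition, such a functor preserves finite coproducts and kernels of codiagonals.
\end{itemize}

\subsection{The context}\label{subsec:context}
Projectivity always refers to regular epimorphisms. \defn{Condition~(P)} asks that a split epimorphism with a projective domain has a projective kernel. A \defn{normal} category~\cite{ZJ} is a pointed regular category in which each regular epimorphism, and so each split epimorphism, is a cokernel of its kernel. A morphism is \defn{proper} if it is a regular epimorphism followed by a kernel.

We write $\delta_X\colon D(X)\to X+X$ for the kernel of the codiagonal $\nabla_X=\couniv{1_X}{1_X}$. The functor $F$ \defn{preserves kernels of codiagonals} if $F(\delta_X)$ is a kernel of $F(\nabla_X)$ for every $X$. Taking $X=0$, we see that $F(0)$ is then the kernel of an isomorphism. Thus $F(0)=0$, and $F$ sends chain complexes to chain complexes.

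All chain complexes are zero in negative degrees, and all differentials are written~$d$. For a complex $A$, let $z\colon\Z_n(A)\to A_n$ be the kernel of $d\colon A_n\to A_{n-1}$, and let $\bar d\colon A_{n+1}\to\Z_n(A)$ be given by $z\bar d=d$. The \defn{homology object} $\Ho_n(A)$ is the cokernel of $\bar d$. In a normal category it exists whenever $d\colon A_{n+1}\to A_n$ is proper. Indeed, if the image of $d$ is the kernel of $c$, then the image of $\bar d$ is the kernel of $cz$, so the regular epimorphism part of $cz$ is a cokernel of $\bar d$.

A \defn{projective resolution} of $Y$ is a complex $Q$ of projective objects with a regular epimorphism $\varepsilon\colon Q_0\to Y$, such that $d$ induces regular epimorphisms $Q_1\to\Ker(\varepsilon)$ and $Q_{k+1}\to\Z_k(Q)$ for $k\geq1$. Its differentials are proper, so the homology of $F(Q)$ exists. Directly from the definition we have:
\begin{itemize}
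	\item[(L)] Let $a\colon T\to Q_k$ be a morphism with $T$ projective. If $k=0$ and $\varepsilon a=0$, or if $k\geq 1$ and $da=0$, then $a=dh$ for some $h\colon T\to Q_{k+1}$.
\end{itemize}
Resolutions are built by successively covering kernels with projectives. If $P$ and $Q$ resolve $X$ and $Y$, then a \defn{lifting} of $x\colon X\to Y$ is a chain morphism $f\colon P\to Q$ with $\varepsilon f_0=x\varepsilon$. Liftings exist: projectivity of $P_0$ gives $f_0$, and (L) applied to $f_kd$ gives $f_{k+1}$.

\section{Differences of chain morphisms}\label{sec:differences}

In this section and the next, $\C$, $\E$, $F$ and $n$ are as in the Main Theorem. For a complex $P$ in $\C$, taking coproducts and kernels degreewise yields chain morphisms
\[
	D(P)\xrightarrow{\ \delta\ }P+P\xrightarrow{\ \nabla\ }P,
\]
and both coproduct inclusions $\iota_1$, $\iota_2\colon P\to P+P$ are sections of $\nabla$. The \defn{difference} of chain morphisms $f$, $g\colon P\to Q$ is the chain morphism
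\[
	f-g=\couniv{f}{g}\delta\colon D(P)\to Q.
\]
Two properties are immediate.
\begin{itemize}
	\item[(D1)] If $af_i=ag_i$ for a morphism $a$, then $a(f-g)_i=af_i\nabla_{P_i}\delta_{P_i}=0$.
	\item[(D2)] If $P_i$ is projective, then so is $P_i+P_i$, and hence so is $D(P_i)$ by Condition~(P).
\end{itemize}

In a normal category, $f-g=0$ implies $f=g$, because $\nabla$ is a cokernel of $\delta$; see~\cite{BJ1} and~\cite[Section~7.1]{CRV}. We run this argument after applying $F$ and taking cycles.

\begin{lemma}\label{lem:difference}
	Let $f$, $g\colon P\to Q$ be chain morphisms in $\C$, and let $\pi$ be a morphism in $\E$ with domain $\Z_n(F(Q))$. If $\pi\Z_n(F(f-g))=0$, then $\pi\Z_n(F(f))=\pi\Z_n(F(g))$.
\end{lemma}
\begin{proof}
	Write $\Phi$ for the functor $\Z_n(F(-))$. In each degree, $F(\delta)$ is a kernel of $F(\nabla)$. Since kernels commute with kernels, $\Phi(\delta)$ is a kernel of $\Phi(\nabla)$. Now $\Phi(\nabla)$ is split by $\Phi(\iota_1)$, so it is a cokernel of $\Phi(\delta)$. The hypothesis reads $\pi\Phi(\couniv{f}{g})\Phi(\delta)=0$, whence
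	\[
		\pi\Phi(\couniv{f}{g})=t\Phi(\nabla)
	\]
	for some $t$. Composing with $\Phi(\iota_1)$ and with $\Phi(\iota_2)$ gives $\pi\Phi(f)=t=\pi\Phi(g)$.
\end{proof}

\section{Derived functors}\label{sec:derived}

Fix a projective resolution $(Q,\varepsilon)$, and let $\pi\colon\Z_n(F(Q))\to\Ho_n(F(Q))$ be the cokernel of $\bar d$. For any chain morphism $f\colon P\to Q$, put
\[
	[f]=\pi\Z_n(F(f))\colon\Z_n(F(P))\to\Ho_n(F(Q)).
\]
This does not require the homology of $F(P)$ to exist.

\begin{proposition}\label{prop:key}
	Let $P$ be any complex of projective objects. If $f$, $g\colon P\to Q$ are chain morphisms such that $\varepsilon f_0=\varepsilon g_0$, then $[f]=[g]$.
\end{proposition}
\begin{proof}
	For $k\geq0$, let $A(k)$ be the assertion that the proposition holds for all $P$, $f$ and $g$ such that $f_i=g_i$ for $i<k$. We want $A(0)$. Since $[f]$ depends on $f_n$ only, $A(k)$ is true for $k>n$. So it suffices to deduce $A(k)$ from $A(k+1)$.

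	Take $P$, $f$ and $g$ as in $A(k)$ and put $u=f-g\colon D(P)\to Q$. By (D1), we have $\varepsilon u_0=0$ and $u_i=0$ for $i<k$. In particular, $du_k=u_{k-1}d=0$ if $k\geq1$. By (D2) and~(L), there is a morphism $h\colon D(P_k)\to Q_{k+1}$ with $dh=u_k$. Define $v\colon D(P)\to Q$ by
	\[
		v_k=dh,\qquad v_{k+1}=hd,\qquad v_i=0\ \text{ otherwise.}
	\]
	\begin{figure}[ht]
		\[
			\xymatrix@C=2.4em@R=3em{
			\cdots\ar[r] & D(P_{k+2})\ar[r]^-{d}\ar[d]_-{0} & D(P_{k+1})\ar[r]^-{d}\ar[d]_-{hd} & D(P_k)\ar[r]^-{d}\ar[d]^-{dh}\ar@{.>}[ld]|-{h} & D(P_{k-1})\ar[d]^-{0}\ar[r] & \cdots\\
			\cdots\ar[r] & Q_{k+2}\ar[r]_-{d} & Q_{k+1}\ar[r]_-{d} & Q_k\ar[r]_-{d} & Q_{k-1}\ar[r] & \cdots}
		\]
		\caption{The chain morphism $v$}\label{fig:v}
	\end{figure}
	This is a chain morphism: in Figure~\ref{fig:v}, both ways around the middle square are $dhd$, and the two outer squares commute because $dd=0$.

	Next, $[v]=0$. If $n=k$, then $\Z_n(F(v))=\bar dF(h)z$, and $\pi\bar d=0$. If $n=k+1$, then $F(v_n)z=F(h)F(d)z=0$. In all other cases $v_n=0$.

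	Finally, $u_i=v_i$ for all $i\leq k$, which includes $i=0$. By (D2), we may apply $A(k+1)$ to $u$, $v\colon D(P)\to Q$. This gives $[f-g]=[v]=0$, and so $[f]=[g]$ by Lemma~\ref{lem:difference}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
	(1) If $f$ and $g$ lift $x$, then $\varepsilon f_0=x\varepsilon=\varepsilon g_0$, so $[f]=[g]$ by Proposition~\ref{prop:key}. These are the composites of $\Ho_n(F(f))$ and $\Ho_n(F(g))$ with the epimorphism $\Z_n(F(P))\to\Ho_n(F(P))$. Hence $\Ho_n(F(f))=\Ho_n(F(g))$.

	(2) By (1), we may put $\Left_n(F)(x)=\Ho_n(F(f))$ for any lifting $f$ of $x$. This is functorial, since identities lift identities and a composite of liftings lifts the composite. Given a second choice of resolutions $C'(X)$, any lifting of $1_X$ induces the same morphism $\theta_X\colon\Ho_n(F(C(X)))\to\Ho_n(F(C'(X)))$. Again by~(1), a lifting of $1_X$ in the opposite direction induces its inverse. The family $\theta$ is natural, because both ways around the naturality square at $x$ are induced by liftings of~$x$.
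\end{proof}

\section{Long exact sequence and simplicial resolutions}\label{sec:consequences}

Two further theorems are stated in~\cite[Section~2.1]{CRV}. We check that they too hold without preservation of coproducts. The constructions below are essentially those of~\cite[Sections~6 and~11]{CRV}, and we claim no novelty for them. Throughout this section, $\C$ is a homological category with binary coproducts and enough projectives, satisfying Condition~(P).

\subsection{The long exact sequence}
We quote two results valid in homological categories. The first is the $(3\times3)$-Lemma~\cite{Bourn}: if a commutative $(3\times3)$-diagram has short exact columns and its lower two rows are short exact, then so is its top row. The second says that a degreewise short exact sequence of complexes with proper differentials induces, naturally, a long exact sequence of homology objects; see~\cite[Theorem~4.5.7]{BB} and~\cite{EVdL}.

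A functor $F$ is \defn{sequentially right exact} if it takes each short exact sequence $0\to K\to X\to Y\to0$ to an exact sequence $F(K)\to F(X)\to F(Y)\to0$.

\begin{theorem}
	Let $\E$ be homological. Let $F\colon\C\to\E$ be sequentially right exact, and suppose that it sends kernels of split epimorphisms to monomorphisms. Then each short exact sequence $0\to K\to X\to Y\to0$ in $\C$ induces, naturally, an exact sequence
	\[
		\cdots\to\Left_1(F)(K)\to\Left_1(F)(X)\to\Left_1(F)(Y)\to F(K)\to F(X)\to F(Y)\to0.
	\]
\end{theorem}
\begin{proof}
	The functor $F$ preserves regular epimorphisms and sends kernels to proper morphisms, so it preserves proper morphisms. For a split epimorphism $p$, the comparison $F(\Ker(p))\to\Ker(F(p))$ is both a regular epimorphism and a monomorphism. So $F$ is protoadditive, and the Main Theorem applies. For any resolution $Q$, the sequence $F(Q_1)\to F(Q_0)\to F(Y)\to0$ is exact, whence $\Left_0(F)\cong F$.

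	Choose regular epimorphisms $Q_0\to Y$ and $e\colon P_0\to Q_0\times_YX$ with projective domains. The induced $P_0\to X$ and $P_0\to Q_0$ are regular epimorphisms. The latter splits, so its kernel $R_0$ is projective by Condition~(P). The induced $R_0\to K$ is a pullback of $e$, hence a regular epimorphism. By the $(3\times3)$-Lemma, the kernels of these covers of $K$, $X$ and $Y$ form a short exact sequence, and we repeat the construction on it. We obtain a degreewise split short exact sequence of projective resolutions $0\to R\to P\to Q\to0$. The functor $F$ preserves it, and we take the long exact homology sequence.

	For naturality, consider a morphism to a second short exact sequence, whose data we mark with primes. Lift $Y\to Y'$ to $Q_0\to Q'_0$, and then lift the composite $P_0\to Q_0\times_YX\to Q'_0\times_{Y'}X'$ over $e'$. Restricting to kernels and repeating, we get a morphism of short exact sequences of resolutions over the given morphism.
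\end{proof}

\subsection{Simplicial resolutions}
The \defn{Moore complex} of a simplicial object $S$ has $\N_n(S)=\bigcap_{i<n}\Ker(\partial_i\colon S_n\to S_{n-1})$, with differential induced by $\partial_n$. We call $S$, augmented over $X$, a \defn{simplicial resolution} if all $S_n$ with $n\geq 0$ are projective and $\N(S)\to X\to0$ is exact. For a variety, let $\G$ be the comonad of the free--forgetful adjunction to sets, and $\G(X)$ the associated simplicial object. The Barr--Beck derived functors of $F$ are $\Ho_{n+1}(X,F)_{\G}=\Ho_n(\N(F(\G(X))))$; see~\cite{BarrBeck,EVdL}.

\begin{theorem}
	Let $\E$ be semi-abelian, and let $F\colon\C\to\E$ be protoadditive and preserve proper morphisms. Then $\Left_n(F)(X)\cong\Ho_n(\N(F(S)))$ for every simplicial resolution $S$ of $X$. If $\C$ is a variety, then $\Left_n(F)\cong\Ho_{n+1}(-,F)_{\G}$ as functors.
\end{theorem}
\begin{proof}
	For $0\leq j\leq n$, put $K_n^j=\bigcap_{i<j}\Ker(\partial_i)\leq S_n$, so that $K_n^0=S_n$ and $K_n^n=\N_n(S)$. For $j<n$, the simplicial identities show that $\partial_j$ restricts to a morphism $K_n^j\to K_{n-1}^j$, split by the restriction of $\sigma_j$, with kernel $K_n^{j+1}$. By induction on $j$, every $K_n^j$ is projective and its formation commutes with $F$. Thus $\N(S)$ is a projective resolution of $X$, and $F(\N(S))\cong\N(F(S))$ naturally in $S$. The first claim now follows from the Main Theorem.

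	So does the second, since $S=\G(X)$ is functorial in $X$, once we know that it is a simplicial resolution. We recall the standard argument. The $S_n$ are free, and $S_0\to S_{-1}=X$ is surjective. The unit of the adjunction gives functions $t\colon S_n\to S_{n+1}$ with $\partial_0t=1$ and $\partial_{i+1}t=t\partial_i$. A homological variety has a Mal'tsev term $p$, and $x-y=p(x,y,0)$ satisfies $x-x=0$ and $x-0=x$. Given $n\geq 0$ and $x\in S_n$ with all faces zero, put $y_0=t(x)-t(0)$ and $y_{j+1}=\sigma_j(x)-y_j$ for $0\leq j\leq n$. By induction, $\partial_j(y_j)=x$ and the other faces of $y_j$ are zero. So $y_{n+1}$ lies in $\N_{n+1}(S)$ and has boundary~$x$.
\end{proof}

\section{Example: Lie algebras}

We end with a functor to which the Main Theorem applies although it does not preserve coproducts. Let $\K$ be a commutative unital ring. The variety of Lie algebras over $\K$ satisfies Condition~(P) by~\cite[Section~4]{CRV}. For a non-zero $\K$-module $M$, consider the functor $F(L)=M\otimes_{\K}L$ from Lie algebras to $\K$-modules.

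A split extension of Lie algebras splits as an extension of modules, so $F$ is protoadditive. It preserves proper morphisms, since all morphisms of modules are proper. However, the coproduct $\K+\K$ is the free Lie algebra on two generators $x$ and $y$, and the comparison $F(\K)\oplus F(\K)\to F(\K+\K)$ misses the non-zero summand $M\otimes[x,y]$.

Free Lie algebras are free as modules~\cite[Chapter~II, \S2]{Bourbaki}. A projective resolution of a Lie algebra is therefore a projective resolution of its underlying module, and we find $\Left_n(F)(L)\cong\Tor_n^{\K}(M,L)$.

\end{document}
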